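\documentclass{amsart}

\usepackage{amssymb,amsmath}

\DeclareMathOperator{\alf}{alph}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title{Automorphisms of the lattice of monoid varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the question of whether duality is the only non-trivial automorphism of the lattice of all monoid varieties. We prove that, up to duality, every automorphism fixes each variety for which $xyx$ is not an isoterm, in particular, each completely regular variety and each variety of periodic groups. It also fixes each non-periodic variety containing a non-abelian group, the Brandt monoid or a monoid of superpolynomial growth. Further, it preserves every identity in which no letter occurs exactly once, and every identity in which no letter occurs exactly twice. The question remains open in full generality.
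\end{abstract}

\maketitle

\section{Background and overview}

In 1968, Alfred Tarski~\cite{Tarski} initiated the study of what can be learned about a variety from its position in a lattice of varieties. A basic form of this problem is to find the automorphisms of the lattice. Following the work of Ralph McKenzie~\cite{McKenzie}, Jaroslav Je\v{z}ek~\cite{Jezek} determined the automorphisms of the lattice of all varieties of a given similarity type.

The associative law makes the problem harder. Je\v{z}ek and McKenzie~\cite{JM} proved that every finitely based locally finite variety of semigroups is first-order definable up to duality, so that an automorphism can only send it to itself or to its dual. On the other hand, Andrzej Kisielewicz~\cite{Kisielewicz} discovered non-trivial automorphisms of the lattice of commutative semigroup varieties, and Mariusz Grech~\cite{Grech} described all of them.

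This article deals with the lattice $\mathbb{MON}$ of all varieties of \emph{monoids}. Passing to anti-isomorphic monoids gives an automorphism $\delta$ of $\mathbb{MON}$, called \emph{duality}. It is not known whether there are any other non-trivial automorphisms. Some varieties and sets of varieties are shown to be definable in $\mathbb{MON}$ in the survey by Sergey Gusev, Edmond Lee and Boris Vernikov~\cite{GLV}, but we know of no published monoid counterpart of the theorem of Je\v{z}ek and McKenzie. Their method does not carry over, since it represents words by varieties of nilsemigroups, and $\mathbb{MON}$ contains no such varieties. Groups present another difficulty. By a result of Pavel Kozhevnikov~\cite{Kozhevnikov}, uncountably many varieties of periodic groups have the 3-element chain as their subvariety lattice, so they cannot be told apart by the structure of that lattice.

We show that, up to duality, automorphisms of $\mathbb{MON}$ preserve three large families of identities. No local finiteness or finite basis assumption is needed for the resulting varieties. They include all varieties of periodic groups and all non-periodic varieties of superpolynomial growth. We do not determine the whole automorphism group; the identities that remain untreated are specified at the end of Section~\ref{sec: main}.

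The article consists of five sections. The results are stated in Section~\ref{sec: main}, and Section~\ref{sec: prelim} collects definitions and known facts. In Section~\ref{sec: aux}, we treat four classes of balanced identities, each by means of the previous one. The proofs are completed in Section~\ref{sec: proof}.

\section{Our main results}
\label{sec: main}

We work in the free monoid $\mathcal X^\ast$ over a countably infinite alphabet $\mathcal X$. Words are written in bold, and $1$ is the empty word. An identity is \emph{balanced} if each letter occurs equally often in its two sides. A variety is \emph{overcommutative} if it contains the variety $\mathbf{COM}$ of all commutative monoids. This happens exactly when all its identities are balanced, that is, when it is not periodic. A word $\mathbf u$ is an \emph{isoterm} for a variety if the variety satisfies no identity $\mathbf u\approx\mathbf v$ with $\mathbf v\ne\mathbf u$.

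We write $\var\Sigma$ for the monoid variety defined by a set $\Sigma$ of identities. Put
\[
\mathbf{LRB}:=\var\{xy\approx xyx\},\qquad \mathbf{RRB}:=\var\{yx\approx xyx\}.
\]
An automorphism of $\mathbb{MON}$ is \emph{direct} if it fixes $\mathbf{LRB}$. For every automorphism $\alpha$, exactly one of $\alpha$ and $\delta\alpha$ is direct (Lemma~\ref{L: direct}). The question is therefore whether a direct automorphism can move any variety. For $n\ge1$, consider the identity
\[
\kappa_n:\quad
\biggl(\prod_{i=1}^n xs_iyt_i\biggr)xy\biggl(\prod_{i=n+1}^{2n}s_ixt_iy\biggr)\approx
\biggl(\prod_{i=1}^n xs_iyt_i\biggr)yx\biggl(\prod_{i=n+1}^{2n}s_ixt_iy\biggr).
\]

Our first theorem is stated in terms of identities.

\begin{theorem}
\label{T: identities}
Let $\Sigma$ be a set of identities, each of which has at least one of the following properties:
\begin{itemize}
\item[\textup{(a)}] neither side contains a letter exactly once;
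\item[\textup{(b)}] neither side contains a letter exactly twice;
\item[\textup{(c)}] the identity is balanced and implies none of the identities $\kappa_n$.
\end{itemize}
Then every direct automorphism of $\mathbb{MON}$ fixes the variety $\var\Sigma$.
\end{theorem}

The second one is stated in terms of varieties.

\begin{theorem}
\label{T: varieties}
Every direct automorphism of $\mathbb{MON}$ fixes each variety $\mathbf V$ such that
\begin{itemize}
\item[\textup{(i)}] the word $xyx$ is not an isoterm for $\mathbf V$, or
\item[\textup{(ii)}] $\mathbf V$ is overcommutative and violates all the identities $\kappa_n$.
\end{itemize}
\end{theorem}

A variety is \emph{completely regular} if it satisfies $x\approx x^{n+1}$ for some $n\ge1$. Part~(i) has the following special case.

\begin{corollary}
Every automorphism of $\mathbb{MON}$ acts on the completely regular varieties either identically or as duality. In particular, it fixes every variety of periodic groups.\qed
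\end{corollary}

Part~(ii) leads to the next statement.

\begin{corollary}
\label{C: large}
Suppose that a variety $\mathbf V$ contains a non-abelian group, the Brandt monoid $B_2^1$, the bicyclic monoid, or a finitely generated monoid whose growth is not polynomially bounded. Let $\alpha$ be a direct automorphism of $\mathbb{MON}$. Then $\mathbf V$ and $\alpha(\mathbf V)$ satisfy the same balanced identities. If $\mathbf V$ is not periodic, then $\alpha(\mathbf V)=\mathbf V$.
\end{corollary}

Every variety is a meet of varieties defined by single identities. So, a non-trivial direct automorphism would have to move some variety $\var\{\mathbf u\approx\mathbf v\}$. By our results, $xyx$ is then an isoterm for this variety, some letter occurs exactly once in $\mathbf u$ or $\mathbf v$, some letter occurs exactly twice in $\mathbf u$ or $\mathbf v$, and the identity either is not balanced or implies some $\kappa_n$. We do not know whether such a variety can be moved.

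\section{Preliminaries}
\label{sec: prelim}

\subsection{Words and deductions}

The length of a word $\mathbf w$ is denoted by $|\mathbf w|$, and the set of its letters by $\alf(\mathbf w)$. A \emph{subword} consists of consecutive letters. A letter is \emph{simple} in $\mathbf w$ if it occurs there once, and \emph{multiple} if it occurs more than once. The simple letters cut $\mathbf w$ into possibly empty subwords, its \emph{blocks}. The word $\mathbf w(x,y)$ is what remains of $\mathbf w$ when all letters but $x$ and $y$ are deleted.

An identity is \emph{directly deducible} from $\mathbf u\approx\mathbf v$ if its sides are $\mathbf p\varphi(\mathbf u)\mathbf q$ and $\mathbf p\varphi(\mathbf v)\mathbf q$, in either order, for some words $\mathbf p,\mathbf q$ and some substitution $\varphi\colon\mathcal X\to\mathcal X^\ast$. By Birkhoff's completeness theorem, $\var\Sigma$ satisfies $\mathbf a\approx\mathbf b$ if and only if there is a \emph{deduction} $\mathbf a=\mathbf w_0,\dots,\mathbf w_k=\mathbf b$ in which each step $\mathbf w_i\approx\mathbf w_{i+1}$ is directly deducible from a member of $\Sigma$. We abbreviate $\mathbf V\wedge\var\Sigma$ to $\mathbf V\Sigma$.

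\subsection{Some known facts}

The first lemma is obtained by deleting all letters but one or two from an identity.

\begin{lemma}
\label{L: simple letters}
If a variety is neither completely regular nor commutative, then the two sides of any of its identities have the same multiple letters and the same simple letters, and the simple letters occur in the same order.\qed
\end{lemma}

The identities of $\mathbf{LRB}$ are those whose sides have the same sequence of first occurrences of letters. Put $\mathbf K:=\var\{xyx\approx x^2y\}$. In $\mathbf K$, every word equals a product of powers of distinct letters, taken in the order of their first occurrences. Hence $\mathbf K=\mathbf{COM}\vee\mathbf{LRB}$.

\begin{lemma}
\label{L: K}
Within $\mathbf K$, an identity $\mathbf u\approx\mathbf v$ is equivalent to the set of all identities $\mathbf u(x,y)\approx\mathbf v(x,y)$. It is also equivalent within $\mathbf K$ to a set of identities of the forms $x^i\approx x^j$ and $x^iy^j\approx y^jx^i$.
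\end{lemma}

\begin{proof}
Write both sides as products of powers of distinct letters. The one-letter consequences allow us to equalize the exponents. One side is then turned into the other by transposing adjacent powers that stand in different orders in the two sides. Each transposition is justified by the corresponding two-letter consequence.
\end{proof}

Let $M(xyx)$ be the Rees quotient of $\mathcal X^\ast$ by the ideal of words that are not subwords of $xyx$, and let $\mathbf M(xyx)$ be the variety it generates.

\begin{lemma}[{\cite[Lemma~3.3]{Jackson}}]
\label{L: isoterm}
A variety contains $M(xyx)$ if and only if $xyx$ is an isoterm for it.\qed
\end{lemma}

\begin{lemma}[\cite{Ore}]
\label{L: Ore}
The lattice of all equivalences on a finite set with at least three elements is simple. Every isomorphism between two such lattices is induced by a bijection between the underlying sets.\qed
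\end{lemma}

\subsection{Stable varieties and identities}

\begin{lemma}
\label{L: direct}
Every automorphism of $\mathbb{MON}$ fixes $\mathbf{COM}$ and the variety $\mathbf{SL}$ of semilattice monoids. It either fixes or interchanges $\mathbf{LRB}$ and $\mathbf{RRB}$, and it sends finitely based varieties to finitely based ones.
\end{lemma}

\begin{proof}
The atoms of $\mathbb{MON}$ are $\mathbf{SL}$ and the varieties of abelian groups of prime exponent, so $\mathbf{COM}$ is the join of all atoms. By~\cite{Gusev-special}, $\mathbf{SL}$ is the only neutral element of $\mathbb{MON}$ other than the least and the greatest ones. A variety $\mathbf V$ consists of bands exactly when $\mathbf V\wedge\mathbf{COM}\subseteq\mathbf{SL}$, and the minimal non-commutative varieties of band monoids are $\mathbf{LRB}$ and $\mathbf{RRB}$~\cite{Wismath}. Finally, the finitely based varieties are the dually compact elements of $\mathbb{MON}$.
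\end{proof}

We call a variety \emph{stable} if all direct automorphisms fix it, and an identity \emph{stable} if it defines a stable variety. Arbitrary meets and joins of stable varieties are stable. In particular, $\mathbf K$ and $\delta(\mathbf K)$ are stable. If $\varepsilon$ is a stable identity and $\alpha$ is direct, then, for every variety $\mathbf V$,
\[
\mathbf V\text{ satisfies }\varepsilon\iff\alpha(\mathbf V)\text{ satisfies }\varepsilon,
\qquad
\alpha(\mathbf V\{\varepsilon\})=\alpha(\mathbf V)\{\varepsilon\}.
\]
Since the inverse of a direct automorphism is direct, we have the following criterion.

\begin{lemma}
\label{L: criterion}
A variety $\mathbf V$ is stable provided that, for each direct automorphism $\alpha$, every identity of $\alpha(\mathbf V)$ holds in $\mathbf V$.\qed
\end{lemma}

From now on, $\alpha$ denotes an arbitrary direct automorphism. Note that it permutes the overcommutative varieties.

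\section{Auxiliary results}
\label{sec: aux}

\subsection{Balanced identities in two letters}

For $p\ge q\ge1$, let $W_{p,q}$ be the set of words over $\{x,y\}$ with $p$ occurrences of $x$ and $q$ occurrences of $y$.

\begin{proposition}
\label{P: two letters}
If $p>q\ge2$ and $\mathbf u,\mathbf v\in W_{p,q}$, then the identity $\mathbf u\approx\mathbf v$ is stable.
\end{proposition}

We restrict equational theories to the sets $W_{p,q}$. This way of studying overcommutative varieties is due to Mikhail Volkov~\cite{Volkov} for semigroups; for monoids, see~\cite{Gusev-oc}.

Let $\mathbb{OC}$ be the lattice of overcommutative varieties. For $\mathbf V\in\mathbb{OC}$, let $\pi_{p,q}(\mathbf V)$ be the equivalence on $W_{p,q}$ formed by the identities of $\mathbf V$. A deduction from balanced identities that starts in $W_{p,q}$ stays there. Therefore, $\pi_{p,q}$ turns arbitrary meets into joins, and it clearly turns joins into meets. Denote its image by $E_{p,q}$. Let $\overline{\mathbf w}$ be the result of interchanging $x$ and $y$ in $\mathbf w$.

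\begin{lemma}
\label{L: images}
If $p>q$, then $E_{p,q}$ consists of all equivalences on $W_{p,q}$. Each lattice $E_{r,r}$ is simple and is not isomorphic to any $E_{p,q}$ with $p>q$.
\end{lemma}

\begin{proof}
Let $p\ge q$, and suppose that $\mathbf u$, $\mathbf v$ and two distinct words $\mathbf p\varphi(\mathbf u)\mathbf q$, $\mathbf p\varphi(\mathbf v)\mathbf q$ all lie in $W_{p,q}$. Then $\varphi(x)$ and $\varphi(y)$ do not commute. Comparing lengths, we see that $\mathbf p=\mathbf q=1$ and $\varphi$ permutes $x$ and $y$; it can interchange them only if $p=q$. This proves the first claim and shows that $E_{r,r}$ consists of all equivalences invariant under $\mathbf w\mapsto\overline{\mathbf w}$.

For distinct $\mathbf u,\mathbf v\in W_{r,r}$, the least invariant equivalence $\langle\mathbf u,\mathbf v\rangle$ containing $(\mathbf u,\mathbf v)$ is an atom of $E_{r,r}$. Every element is a join of such atoms, so a non-trivial congruence of $E_{r,r}$ identifies some atom with zero. If a set $A$ contains exactly one word from each pair $\{\mathbf w,\overline{\mathbf w}\}$, then the partition $\{A,\overline A\}$ is a coatom. If one atom not below this coatom is identified with zero, then the coatom is identified with the greatest element, and so all atoms not below it are identified with zero. Each atom fails to lie below some such coatom, and $\langle\mathbf w,\overline{\mathbf w}\rangle$ lies below none. Thus all atoms are identified with zero, and $E_{r,r}$ is simple.

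The lattice $E_{1,1}$ has only two elements. If $r\ge2$, choose $\mathbf v\notin\{\mathbf u,\overline{\mathbf u}\}$. Then four atoms lie below $\langle\mathbf u,\mathbf v\rangle\vee\langle\mathbf u,\overline{\mathbf v}\rangle$. In the lattice of all equivalences on a set, at most three atoms lie below a join of two atoms.
\end{proof}

Put $\Lambda:=\{(p,q)\mid p>q\ge1\}$ and $W:=\bigcup_{(p,q)\in\Lambda}W_{p,q}$.

\begin{lemma}
\label{L: tau}
There is a permutation $\tau$ of $W$ preserving each set $W_{p,q}$ with $(p,q)\in\Lambda$ such that
\[
\alpha(\var\{\mathbf u\approx\mathbf v\})=\var\{\tau(\mathbf u)\approx\tau(\mathbf v)\}
\]
whenever $\mathbf u$ and $\mathbf v$ lie in the same such set.
\end{lemma}

\begin{proof}
Fix $(p,q)\in\Lambda$ and put $h(\mathbf V):=\pi_{p,q}(\alpha(\mathbf V))$ for $\mathbf V\in\mathbb{OC}$. Choose $\mathbf c,\mathbf d\in W_{p,q}$ with different first letters, and let $\mathbf U:=\alpha^{-1}(\var\{\mathbf c\approx\mathbf d\})$. Then $h(\mathbf U)$ is the atom generated by $(\mathbf c,\mathbf d)$, and
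\begin{equation}
\label{eq: U}
(\mathbf c,\mathbf d)\in h(\mathbf V)\iff\mathbf V\subseteq\mathbf U.
\end{equation}
Since $\mathbf K$ is stable, $(\mathbf c,\mathbf d)\notin h(\mathbf K)$. By Lemma~\ref{L: K},
\[
(\mathbf c,\mathbf d)\in h(\mathbf K\wedge\mathbf U)=h(\mathbf K)\vee\bigvee_\varepsilon h(\var\{\varepsilon\}),
\]
where $\varepsilon$ runs over the two-letter identities of $\mathbf U$. So some $h(\var\{\varepsilon\})$ is non-trivial. It lies below the atom $h(\mathbf U)$ and hence equals it. Now~\eqref{eq: U} gives $\mathbf U=\var\{\varepsilon\}$. After renaming letters, the sides of $\varepsilon$ lie in some $W_{r,s}$ with $r\ge s\ge1$.

The set $\{\mathbf V\in\mathbb{OC}\mid\mathbf V\subseteq\mathbf U\}$ is a non-empty proper subset of $\mathbb{OC}$. It is a union of classes both of $\ker h$ and of $\ker\pi_{r,s}$, so the join of these two congruences is not universal. Both are maximal by Lemmas~\ref{L: Ore} and~\ref{L: images}, whence they coincide. The same lemmas show that $r>s$ and that there is a bijection $\tau\colon W_{r,s}\to W_{p,q}$ with
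\begin{equation}
\label{eq: tau}
(\mathbf u,\mathbf v)\in\pi_{r,s}(\mathbf V)\iff(\tau(\mathbf u),\tau(\mathbf v))\in\pi_{p,q}(\alpha(\mathbf V))
\end{equation}
for all $\mathbf V\in\mathbb{OC}$. It remains to prove that $(r,s)=(p,q)$.

Order $\Lambda$ componentwise. We claim that $(i,j)\le(k,l)$ if and only if, for all $\mathbf V\in\mathbb{OC}$, the non-triviality of $\pi_{i,j}(\mathbf V)$ implies that of $\pi_{k,l}(\mathbf V)$. Necessity is seen by multiplying an identity by $x^{k-i}y^{l-j}$. For sufficiency, let $\mathbf V$ be defined by a non-trivial identity with sides in $W_{i,j}$. Two non-commuting words over $\{x,y\}$ are such that one contains $x$ and the other contains $y$. Hence, in a non-trivial directly deducible identity over $\{x,y\}$, one letter occurs at least $i$ times and the other at least $j$ times. The claim follows.

By the claim and~\eqref{eq: tau}, the map $(p,q)\mapsto(r,s)$ is an automorphism of the ordered set $\Lambda$; its inverse is the map arising from $\alpha^{-1}$. The height of $(p,q)$ in $\Lambda$ is $p+q-3$, so $r+s=p+q$. Also, $\binom{r+s}{s}=\binom{p+q}{q}$ because $\tau$ is a bijection. Since $r>s$ and $p>q$, we obtain $(r,s)=(p,q)$.
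\end{proof}

\begin{proof}[Proof of Proposition~\ref{P: two letters}]
Take $\tau$ from Lemma~\ref{L: tau}. It preserves the consequence relation between the identities considered there. Since $\mathbf K$ and $\delta(\mathbf K)$ are stable, it also preserves, on each $W_{p,q}$, the relations of having the same first letter and of having the same last letter. We claim that
\begin{equation}
\label{eq: multiply}
\tau(z\mathbf w)=z\tau(\mathbf w),\qquad\tau(\mathbf wz)=\tau(\mathbf w)z
\end{equation}
whenever $p>q\ge2$, $\mathbf w\in W_{p,q}$, $z\in\{x,y\}$ and $z\mathbf w\in W$. By symmetry, we only need the first equality.

Choose $\mathbf v\in W_{p,q}$ such that $\mathbf b:=\tau(\mathbf v)$ neither begins nor ends with $z$. Let $\mathbf w\ne\mathbf v$ and $\mathbf a:=\tau(\mathbf w)$, and let $W'$ be the set $W_{k,l}$ containing $z\mathbf w$. Consider a non-trivial identity with sides in $W'$ that is directly deducible from $\mathbf a\approx\mathbf b$. Since $q\ge2$, the substitution used must permute $x$ and $y$. It cannot interchange them, for then $x$ would occur at most $q+1\le p$ times and $y$ at least $p$ times. So the identity is $z\mathbf a\approx z\mathbf b$ or $\mathbf az\approx\mathbf bz$. These four words are distinct: neither $\mathbf a$ nor $\mathbf b$ commutes with $z$, and $\mathbf b$ neither begins nor ends with $z$. Thus $\mathbf a\approx\mathbf b$ has no other non-trivial consequences in $W'$. As $z\mathbf w\approx z\mathbf v$ follows from $\mathbf w\approx\mathbf v$, we conclude that
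\begin{equation}
\label{eq: pairs}
\{\tau(z\mathbf w),\tau(z\mathbf v)\}\ \text{ equals }\ \{z\mathbf a,z\mathbf b\}\ \text{ or }\ \{\mathbf az,\mathbf bz\}.
\end{equation}
The words on the left have the same first letter, which excludes the second possibility when $\mathbf a$ begins with $z$. Taking two different words $\mathbf a$ that begin with $z$, we get $\tau(z\mathbf v)=z\mathbf b$. Then~\eqref{eq: pairs} gives $\tau(z\mathbf w)=z\mathbf a$ for all $\mathbf w\ne\mathbf v$. This proves~\eqref{eq: multiply}.

Now let $\mathbf w\in W_{p,q}$ and $n:=|\mathbf w|$. The word $\mathbf wx^n\mathbf w$ can be built from either copy of $\mathbf w$, one letter at a time, without leaving $W$. By~\eqref{eq: multiply},
\[
\tau(\mathbf w)x^n\mathbf w=\tau(\mathbf wx^n\mathbf w)=\mathbf wx^n\tau(\mathbf w).
\]
Hence $\tau(\mathbf w)=\mathbf w$, and Lemma~\ref{L: tau} completes the proof.
\end{proof}

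\subsection{Balanced consequences of $x^7\approx x^8$}

\begin{proposition}
\label{P: Burnside}
Every balanced consequence of the identity $x^7\approx x^8$ is stable.
\end{proposition}

We encode arbitrary words by words over $\{x,y\}$. The decoding uses markers that no factorization cuts, an idea that goes back to Merzlyakov~\cite{Merzlyakov}.

The Thue--Morse word $yxxyxyyx\cdots$ contains no non-empty cubes~\cite[Chapter~2]{Lothaire}. It is a product of the words $xy$ and $yx$, so in each of its prefixes the numbers of occurrences of $x$ and $y$ differ by at most one. A \emph{token} is a word $x^3\mathbf r$, where $\mathbf r$ is a prefix of the Thue--Morse word ending with $y$. There are infinitely many tokens, and each contains $x$ more often than $y$. In a product of tokens, the subword $x^3$ occurs exactly at the beginnings of the tokens.

Given $m\ge2$, fix a substitution $\gamma$ that sends each letter to a product of $m$ tokens, no token being used twice in the definition of $\gamma$.

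\begin{lemma}
\label{L: code closed}
If $x^7\approx x^8$ implies an identity $\gamma(\mathbf w)\approx\mathbf c$, then $\mathbf c\in\gamma(\mathcal X^\ast)$.
\end{lemma}

\begin{proof}
Let $\gamma(\mathbf w)=\mathbf p\mathbf z^7\mathbf q$ with $\mathbf z\ne1$. It suffices to show that $\mathbf p\mathbf z^6\mathbf q$ and $\mathbf p\mathbf z^8\mathbf q$ lie in $\gamma(\mathcal X^\ast)$. A subword of $\gamma(\mathbf w)$ not containing $x^3$ is a subword of $x^2\mathbf rx^2$ for some cube-free $\mathbf r$. Therefore, $\mathbf z^5$ contains $x^3$. It follows that $\mathbf z^7=\mathbf z_1\mathbf y\mathbf yx^3\mathbf z_2$, where $|\mathbf y|=|\mathbf z|$ and both copies of $\mathbf y$ are products of whole tokens of $\gamma(\mathbf w)$.

The two copies begin with the same token. Hence they begin at the same place in the images of two occurrences of some letter $v$ in $\mathbf w$. Write $\mathbf w=\mathbf w_1v\mathbf w_2v\mathbf w_3$ accordingly. Deleting or doubling the first copy of $\mathbf y$, we obtain
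\[
\mathbf p\mathbf z^6\mathbf q=\gamma(\mathbf w_1v\mathbf w_3),\qquad
\mathbf p\mathbf z^8\mathbf q=\gamma(\mathbf w_1v\mathbf w_2v\mathbf w_2v\mathbf w_3).\qedhere
\]
\end{proof}

\begin{lemma}
\label{L: decode}
Let $m>2|\mathbf u\mathbf v|+5$. If $\gamma(\mathbf a)\approx\gamma(\mathbf b)$ is directly deducible from $\mathbf u\approx\mathbf v$, then so is $\mathbf a\approx\mathbf b$.
\end{lemma}

\begin{proof}
Let $\gamma(\mathbf a)=\mathbf p\varphi(\mathbf u)\mathbf q$ and $\gamma(\mathbf b)=\mathbf p\varphi(\mathbf v)\mathbf q$. These two factorizations into $\mathbf p$, $\mathbf q$ and images of letters have at most $|\mathbf u\mathbf v|+2$ cut points in total. A \emph{marker} of a letter $v$ is a word $\mathbf kx^3$, where $\mathbf k$ is a token of $\gamma(v)$ other than the last. In any word $\gamma(\mathbf w)$, this marker occurs once in the image of each occurrence of $v$ and nowhere else. A cut point lies inside at most two occurrences of markers. Since $v$ has $m-1$ markers, we can select one of them no occurrence of which is cut.

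For a word $\mathbf c$, read the occurrences of selected markers in $\mathbf c$ from left to right, and let $\rho(\mathbf c)$ be the word formed by the corresponding letters. Put $\psi(z):=\rho(\varphi(z))$ for $z\in\mathcal X$. As no selected marker is cut,
\[
\mathbf a=\rho(\gamma(\mathbf a))=\rho(\mathbf p)\psi(\mathbf u)\rho(\mathbf q),\qquad
\mathbf b=\rho(\gamma(\mathbf b))=\rho(\mathbf p)\psi(\mathbf v)\rho(\mathbf q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P: Burnside}]
Let $\mathbf V$ be defined by a balanced consequence $\mathbf u\approx\mathbf v$ of $x^7\approx x^8$, and choose $m$ as in Lemma~\ref{L: decode}. Let $\mathbf a\approx\mathbf b$ be a non-trivial identity of $\alpha(\mathbf V)$. It is balanced, so its consequence $\gamma(\mathbf a)\approx\gamma(\mathbf b)$ is stable by Proposition~\ref{P: two letters} and therefore holds in $\mathbf V$. By Lemma~\ref{L: code closed}, all words in a deduction of this consequence from $\mathbf u\approx\mathbf v$ lie in $\gamma(\mathcal X^\ast)$. Since $\gamma$ is injective, Lemma~\ref{L: decode} converts the deduction into a deduction of $\mathbf a\approx\mathbf b$. Now Lemma~\ref{L: criterion} applies.
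\end{proof}

\subsection{Balanced identities without simple letters}

\begin{proposition}
\label{P: no simple}
Every balanced identity without simple letters is stable.
\end{proposition}

\begin{proof}
Let $\mathbf V$ be defined by such an identity $\mathbf u\approx\mathbf v$. In view of Lemma~\ref{L: criterion}, suppose that some identity $\mathbf a\approx\mathbf b$ of $\alpha(\mathbf V)$ fails in $\mathbf V$. It is balanced. Let $\alf(\mathbf a)=\{x_1,\dots,x_k\}$ and $n:=|\mathbf a|+7$. Using new letters $x_0,x_{k+1},t_0,\dots,t_{k+1},z$, put
\[
\mathbf h:=\prod_{i=0}^{k+1}x_it_i,\qquad
F(\mathbf w):=\mathbf hz^{n+1}x_0\mathbf wx_{k+1}z^n,\qquad
G(\mathbf w):=\mathbf hz^nx_0\mathbf wx_{k+1}z^{n+1}.
\]
The identities $F(\mathbf w)\approx G(\mathbf w)$ are stable by Proposition~\ref{P: Burnside}. The variety $\alpha(\mathbf V)\{F(\mathbf a)\approx G(\mathbf a)\}$ satisfies $F(\mathbf b)\approx G(\mathbf b)$, and hence so does $\mathbf V\{F(\mathbf a)\approx G(\mathbf a)\}$. We obtain a contradiction by showing that no deduction step using $\mathbf u\approx\mathbf v$ or $F(\mathbf a)\approx G(\mathbf a)$ leads out of the set
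\[
\mathcal A:=\{F(\mathbf w)\mid\mathbf V\text{ satisfies }\mathbf w\approx\mathbf b\},
\]
which contains $F(\mathbf b)$ but not $G(\mathbf b)$. Let $F(\mathbf w)\in\mathcal A$.

\smallskip
\noindent\emph{Case} 1: the step uses $\mathbf u\approx\mathbf v$. The replaced subword contains none of its letters exactly once. So it contains no $t_i$, and therefore it contains neither $x_0$ nor $x_{k+1}$. Thus it is a power of $z$ or lies inside $\mathbf w$. In the first case the step is trivial, and in the second its result is in $\mathcal A$.

\smallskip
\noindent\emph{Case} 2: the step uses $F(\mathbf a)\approx G(\mathbf a)$ with a substitution $\varphi$. Suppose that the step is non-trivial. Then $\varphi(z)$ and $\varphi(x_0\mathbf ax_{k+1})$ are non-empty. The letter $z$ occurs $2n+1$ times in $F(\mathbf w)$, and all other letters occur fewer than $n$ times. Hence $\varphi(z)=z$, and the images of $z$ account for all occurrences of $z$. It follows that the replaced subword is $\varphi(F(\mathbf a))$, that $\varphi(\mathbf h)$ is a suffix of $\mathbf h$, and that
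\[
\varphi(x_0\mathbf ax_{k+1})=x_0\mathbf wx_{k+1}.
\]
Each $\varphi(x_i)$ is a common subword of $\mathbf h$ and $x_0\mathbf wx_{k+1}$, so it has length at most one. All $k+2$ letters $x_i$ occur in $x_0\mathbf wx_{k+1}$, whence $\varphi$ permutes them. Their order in $\mathbf h$ forces $\varphi(x_i)=x_i$ for all $i$. Thus $\mathbf w=\mathbf a$, although $\mathbf a\approx\mathbf b$ fails in $\mathbf V$.
\end{proof}

\subsection{Balanced identities implying no $\kappa_n$}

\begin{proposition}
\label{P: no kappa}
Every balanced identity that implies none of the identities $\kappa_n$ is stable.
\end{proposition}

The proof needs three lemmas. Call a word \emph{thin} if no block of it contains a letter twice and no two blocks have two letters in common. Words with the first property are the sparse words of~\cite{GSV}. The next lemma is close to an argument in the proof of~\cite[Lemma~3.5]{GV}.

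\begin{lemma}
\label{L: thin}
If an overcommutative variety $\mathbf V$ violates all the identities $\kappa_n$, then every thin word is an isoterm for $\mathbf V$.
\end{lemma}

\begin{proof}
Consider an identity
\begin{equation}
\label{eq: swap}
\mathbf p\,xy\,\mathbf q\approx\mathbf p\,yx\,\mathbf q
\end{equation}
in which all letters other than $x,y$ are simple, and two letters from $\{x,y\}$ are adjacent only at the displayed place. If $n>|\mathbf p\mathbf q|$, then $\mathbf p(x,y)$ and $\mathbf q(x,y)$ are subsequences of $(xy)^n$. Substituting suitable words for the other letters, we see that $\kappa_n$ is directly deducible from~\eqref{eq: swap}. So $\mathbf V$ satisfies no such identity. In particular, Lemma~\ref{L: simple letters} applies to $\mathbf V$.

Suppose that $xt_1x\cdots t_kx$ is not an isoterm for $\mathbf V$. Then $\mathbf V$ satisfies a non-trivial identity
\[
t_0xt_1x\cdots t_kxt_{k+1}\approx t_0x^{e_0}t_1x^{e_1}\cdots t_kx^{e_k}t_{k+1}.
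\]
It is balanced, so some $e_i$ is zero. The substitutions $t_i\mapsto t_iy$ and $t_{i+1}\mapsto yt_{i+1}$ agree on the right-hand side. Their values on the left-hand side form an identity~\eqref{eq: swap} of $\mathbf V$, which is impossible. Hence all words $xt_1x\cdots t_kx$, and so all their subwords, are isoterms.

Let $\mathbf V$ satisfy $\mathbf w\approx\mathbf w'$, where $\mathbf w$ is thin. If $x$ is multiple and $t$ is simple in $\mathbf w$, then deleting suitable letters other than $x,t$ from $\mathbf w$ leaves one of the isoterms just found, up to renaming. Thus $\mathbf w(x,t)=\mathbf w'(x,t)$. It follows that each block of $\mathbf w'$ is a rearrangement of the corresponding block of $\mathbf w$. If $\mathbf w\ne\mathbf w'$, then some letters $x,y$ stand in different orders in two corresponding blocks. Deleting all other multiple letters yields an identity~\eqref{eq: swap}, again a contradiction.
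\end{proof}

Let $\ell\ge1$. A word $w_1\cdots w_k$, where the $w_i$ are letters, is \emph{$\ell$-dispersed} if the sets $\{w_i,w_j\}$ with $0<j-i\le\ell$ have two elements each and are distinct for distinct pairs $(i,j)$. In such a word, no subword of length $2$ occurs twice. So, if $\varphi(\mathbf u)$ is a subword of it, then $\varphi$ sends each multiple letter of $\mathbf u$ to a letter or to $1$. This way of controlling substitutions is known; see, for instance, the proof of~\cite[Proposition~4.1]{Gusev-fin}.

\begin{lemma}
\label{L: inert}
Let $\mathbf u\approx\mathbf v$ be a balanced identity implying none of the identities $\kappa_n$, and let $|\mathbf u|\le\ell$. If $\varphi(\mathbf u)$ is a subword of an $\ell$-dispersed word, then $\varphi(\mathbf u)=\varphi(\mathbf v)$.
\end{lemma}

\begin{proof}
Delete from the identity the multiple letters that $\varphi$ sends to $1$, obtaining $\mathbf u'\approx\mathbf v'$. Then $\varphi$ maps each block of $\mathbf u'$, letter by letter, onto a subword of length at most $\ell$. By the definition of a dispersed word, $\mathbf u'$ is thin. Lemma~\ref{L: thin} gives $\mathbf u'=\mathbf v'$.
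\end{proof}

\begin{lemma}
\label{L: dispersed}
Let $\ell,N\ge1$, and let $P>2(\ell+1)^{N+1}$ be a prime. There is an $\ell$-dispersed word $\mathbf d_1\cdots\mathbf d_N$ over a $P$-letter alphabet such that each $\mathbf d_j$ contains each of the $P$ letters exactly once.
\end{lemma}

\begin{proof}
Take letters $z_i$ indexed by the residues modulo $P$, and put
\[
\mathbf d_j:=\prod_{i=0}^{P-1}z_{i(\ell+1)^j}.
\]
Moving one position to the right from any position of $\mathbf d_j$, including the last, adds $(\ell+1)^j$ to the index. Consider two positions at distance at most $\ell$, the left one being in $\mathbf d_j$. The right index minus the left index is congruent to
\[
D=k(\ell+1)^j+k'(\ell+1)^{j+1},
\]
where $k\ge1$, $k'\ge0$, the sum $k+k'$ is the distance, and $k'=0$ if $j=N$. We have $0<D<P/2$. So the two letters are distinct, and their unordered pair determines both $D$ and which letter is on the left. The expansion of $D$ in base $\ell+1$ determines $j,k,k'$. Finally, $j$ and the left letter determine the left position.
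\end{proof}

\begin{proof}[Proof of Proposition~\ref{P: no kappa}]
Let $\mathbf u\approx\mathbf v$ be a non-trivial identity as in the statement. Put $\mathbf V:=\var\{\mathbf u\approx\mathbf v\}$ and $\ell:=|\mathbf u|$. Fix $N\ge\ell+4$, and take a word $\mathbf d=\mathbf d_1\cdots\mathbf d_N$ from Lemma~\ref{L: dispersed} over an alphabet $\mathcal Z$ disjoint from $\alf(\mathbf u)$. Choose $2\ell$ \emph{slots} between letters of $\mathbf d_4$ that divide $\mathbf d_4$ into pieces of length at least $2\ell$. Let $\mathbf u^\ast$ be the result of inserting the successive letters of $\mathbf u$ into the first $\ell$ slots of $\mathbf d$, one letter in each. Let $\mathbf v^\ast$ be the result of inserting the successive letters of $\mathbf v$ into the last $\ell$ slots. Put
\[
\mathbf U_N:=\var\{\mathbf u^\ast\approx\mathbf v^\ast\}.
\]
We will prove that $\mathbf U_N\subseteq\alpha(\mathbf V)$.

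By Lemma~\ref{L: direct}, the overcommutative variety $\alpha^{-1}(\mathbf U_N)$ has a finite identity basis $\Gamma$. Let $m$ bound the lengths of the words in $\Gamma$. For each simple letter $t$ of $\mathbf u$, use Lemma~\ref{L: dispersed} to choose an $\ell$-dispersed word $\mathbf e_t$ of length greater than $m+2$ in which every letter occurs exactly twice. We take these words over new, pairwise disjoint alphabets. Let $\psi$ send each such $t$ to $\mathbf e_t$ and fix all other letters. Put
\[
\hat{\mathbf u}:=\psi(\mathbf u^\ast),\qquad\hat{\mathbf v}:=\psi(\mathbf v^\ast).
\]

These two words are distinct and $\ell$-dispersed. Indeed, since $\mathbf d$ and the words $\mathbf e_t$ are $\ell$-dispersed, we only need to check pairs of positions at distance at most $\ell$ of which one belongs to $\mathbf d$ and the other is inserted. The former then lies in $\mathbf d_4$, so it is determined by its letter. It is within distance $\ell$ of only one inserted word, and the letters of that word within this distance are distinct.

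\smallskip
\noindent\emph{Step} 1: \emph{if $\mathbf U_N$ satisfies $\hat{\mathbf u}\approx\mathbf w$, then $\mathbf w\in\{\hat{\mathbf u},\hat{\mathbf v}\}$.}

We check that no deduction step leads out of this pair. The two words are treated alike, so let $\hat{\mathbf u}=\mathbf p\varphi(\mathbf s)\mathbf q$ with $\mathbf s\in\{\mathbf u^\ast,\mathbf v^\ast\}$. If $\varphi$ sends all letters of $\mathcal Z$ to $1$, then the step is trivial by Lemma~\ref{L: inert}.

Suppose that $z\in\mathcal Z$ and $\varphi(z)\ne1$. Then $\varphi(z)$ is a letter occurring at least $N$ times in $\hat{\mathbf u}$. So $\varphi(z)\in\mathcal Z$, and the $i$th occurrence of $z$ is mapped to the $i$th occurrence of $\varphi(z)$ for every $i$. The subword of $\mathbf s$ between the first and the third occurrences of $z$ involves only letters of $\mathcal Z$, and its image contains $\mathbf d_2$. Hence $\varphi$ permutes $\mathcal Z$. The images of these letters therefore account for all occurrences of letters of $\mathcal Z$ in $\hat{\mathbf u}$. It follows that $\varphi(\mathbf d)=\mathbf d$, that $\varphi$ fixes each letter of $\mathcal Z$, and that $\mathbf p=\mathbf q=1$. Moreover, $\varphi$ maps the content of each slot in $\mathbf s$ to the content of the same slot in $\hat{\mathbf u}$. The first slot is non-empty in $\hat{\mathbf u}$ and empty in $\mathbf v^\ast$. Thus $\mathbf s=\mathbf u^\ast$, and $\varphi$ agrees with $\psi$ on $\alf(\mathbf u^\ast)$. The result of the step is $\hat{\mathbf v}$.

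\smallskip
\noindent\emph{Step} 2: \emph{the variety $\alpha^{-1}(\mathbf U_N)$ satisfies $\mathbf u\approx\mathbf v$.}

The word $\hat{\mathbf u}$ has no simple letters. By Proposition~\ref{P: no simple}, the varieties $\mathbf U_N$ and $\alpha^{-1}(\mathbf U_N)$ satisfy the same identities with left-hand side $\hat{\mathbf u}$. So $\hat{\mathbf u}\approx\hat{\mathbf v}$ has a deduction from $\Gamma$, and by Step~1 this deduction involves no third word. Hence
\[
\hat{\mathbf u}=\mathbf p\varphi(\mathbf s)\mathbf q,\qquad\hat{\mathbf v}=\mathbf p\varphi(\mathbf s')\mathbf q
\]
for some $\mathbf p,\mathbf q,\varphi$ and some balanced identity $\mathbf s\approx\mathbf s'$ of $\alpha^{-1}(\mathbf U_N)$ with $|\mathbf s|\le m$.

The first factorization has at most $m+1$ cut points. So each $\mathbf e_t$ has a subword $\mathbf f_t$ of length $2$ that is not cut. This subword occurs only once in $\hat{\mathbf u}$. Therefore, it lies in $\mathbf p$, in $\mathbf q$, or in the image of a letter that is simple in $\mathbf s$, and so also in $\mathbf s'$. For every $t$, modify that factor by inserting $t$ in the middle of $\mathbf f_t$. We get a new identity directly deducible from $\mathbf s\approx\mathbf s'$. Since $\mathbf f_t$ occurs only once in $\hat{\mathbf v}$ as well, each $t$ is inserted inside $\mathbf e_t$ on both sides. Deleting all letters outside $\alf(\mathbf u)$ now gives $\mathbf u\approx\mathbf v$.

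\smallskip
Step~2 shows that $\mathbf U_N\subseteq\alpha(\mathbf V)$ for all $N\ge\ell+4$. Let $\mathbf a\approx\mathbf b$ be an identity of $\alpha(\mathbf V)$, and choose such an $N$ greater than $|\mathbf a|$. In a deduction of $\mathbf a\approx\mathbf b$ from $\mathbf u^\ast\approx\mathbf v^\ast$, all words have length $|\mathbf a|$. So every substitution used sends all letters of $\mathcal Z$ to $1$, and we have a deduction from $\mathbf u\approx\mathbf v$. By Lemma~\ref{L: criterion}, $\mathbf V$ is stable.
\end{proof}

\section{Proofs of the main results}
\label{sec: proof}

We begin with two lemmas that take us beyond balanced identities.

\begin{lemma}
\label{L: unbalanced}
If the words $\mathbf u$ and $\mathbf v$ have no simple letters and $\alf(\mathbf u)=\alf(\mathbf v)$, then the identity $\mathbf u\approx\mathbf v$ is stable.
\end{lemma}

\begin{proof}
Put $\mathbf V:=\var\{\mathbf u\approx\mathbf v\}$. Every non-empty subword of the left-hand side of $\kappa_n$ contains some letter exactly once. So this side is an isoterm for $\mathbf V$. By Proposition~\ref{P: no kappa}, all balanced identities of $\mathbf V$ are stable. Hence
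\[
\alpha(\mathbf V)\vee\mathbf{COM}=\alpha(\mathbf V\vee\mathbf{COM})=\mathbf V\vee\mathbf{COM}.
\]
Let $\mathbf a\approx\mathbf b$ hold in $\alpha(\mathbf V)$, and let $t$ be a new letter. The balanced identity $\mathbf at\mathbf b\approx\mathbf bt\mathbf a$ holds in $\alpha(\mathbf V)$, and therefore in $\mathbf V$. In its deduction from $\mathbf u\approx\mathbf v$, the letter $t$ stays simple and never belongs to a replaced subword. The parts of the words to the left of $t$ thus give a deduction of $\mathbf a\approx\mathbf b$. Apply Lemma~\ref{L: criterion}.
\end{proof}

\begin{lemma}
\label{L: CR}
All completely regular varieties and all commutative varieties are stable.
\end{lemma}

\begin{proof}
The varieties $\var\{x^2\approx x^{n+2}\}$ and $\mathbf C:=\mathbf{COM}\{x^2\approx x^3\}$ are stable by Lemma~\ref{L: unbalanced}. An identity failing in $\mathbf C$ implies $x\approx x^k$ for some $k\ge2$. So $\var\{x\approx x^{n+1}\}$ is the largest subvariety of $\var\{x^2\approx x^{n+2}\}$ not containing $\mathbf C$. Its largest subvariety not containing $\mathbf{SL}$ is $\var\{x^n\approx1\}$. Thus $x\approx x^{n+1}$ and $x^n\approx1$ are stable.

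Let $\mathbf V$ satisfy $x\approx x^{n+1}$. If $\mathbf{SL}\subseteq\mathbf V$, then the two sides of each identity of $\mathbf V$ have the same letters; replace every letter by its $(n+1)$th power. Otherwise $\mathbf V$ satisfies $x^n\approx1$; multiply both sides of each identity by the $2n$th powers of all letters involved. In either case, $\mathbf V$ is defined by one stable identity together with identities covered by Lemma~\ref{L: unbalanced}.

A commutative variety is defined within $\mathbf{COM}$ by identities $x^i\approx x^j$ with $i<j$. Each of them either defines a completely regular variety or is covered by Lemma~\ref{L: unbalanced}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: identities}]
It suffices to show that $\mathbf V:=\var\{\mathbf u\approx\mathbf v\}$ is stable for each identity $\mathbf u\approx\mathbf v$ in $\Sigma$. By Lemma~\ref{L: CR}, we may assume that $\mathbf V$, and hence $\alpha(\mathbf V)$, is neither completely regular nor commutative. Then Lemma~\ref{L: simple letters} applies to both varieties. Case~(a) follows from Lemma~\ref{L: unbalanced}, and case~(c) is Proposition~\ref{P: no kappa}.

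Consider case~(b). Let $\mathbf a\approx\mathbf b$ hold in $\alpha(\mathbf V)$, and let $\mathcal T$ be the common set of simple letters of $\mathbf a$ and $\mathbf b$. Substitute $t^2$ for each $t\in\mathcal T$. The resulting identity is stable by Lemma~\ref{L: unbalanced}, so it has a deduction from $\mathbf u\approx\mathbf v$.

Consider a step between $\mathbf p\varphi(\mathbf u)\mathbf q$ and $\mathbf p\varphi(\mathbf v)\mathbf q$, and suppose that $t\in\mathcal T$ occurs exactly twice in one of these words. Every multiple letter occurs at least three times in each of $\mathbf u$ and $\mathbf v$. So $t$ can occur only in $\mathbf p$, in $\mathbf q$ and in images of simple letters. These factors appear once each, and in the same order, in both words. Hence $t$ occurs exactly twice in the other word, and its second occurrence is at the same place of the same factor. Deleting that occurrence from both words leaves a valid step.

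By induction, this applies to all steps. Deleting the second occurrence of each $t\in\mathcal T$ throughout the deduction, we get a deduction of $\mathbf a\approx\mathbf b$ from $\mathbf u\approx\mathbf v$. Lemma~\ref{L: criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: varieties}]
Part~(ii) follows from Theorem~\ref{T: identities}(c). We prove part~(i).

Each identity $x^iy^j\approx y^jx^i$ with $i,j\ge1$ is stable. Indeed, for $i=j=1$ it defines $\mathbf{COM}$. Otherwise both sides of each non-trivial identity directly deducible from it contain non-empty squares, whereas the sides of $\kappa_n$ do not; so Proposition~\ref{P: no kappa} applies. One-letter identities are stable by Lemmas~\ref{L: unbalanced} and~\ref{L: CR}. Now Lemma~\ref{L: K} and its dual show that all subvarieties of $\mathbf K$ and of $\delta(\mathbf K)$ are stable.

Suppose that $xyx$ is not an isoterm for a variety that is neither completely regular nor commutative. By Lemma~\ref{L: simple letters}, the variety satisfies
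\begin{equation}
\label{eq: xyx}
xyx\approx x^iyx^j,\qquad\text{where }\max(i,j)\ge2.
\end{equation}
Consider the stable variety $\mathbf Z:=\var\{x^2\approx x^3,\ x^2y\approx yx^2\}$. It contains $M(xyx)$, its completely regular subvarieties are commutative, and within it~\eqref{eq: xyx} implies $xyx\approx x^2y$. By Lemma~\ref{L: isoterm}, $\mathbf M(xyx)$ is the least subvariety of $\mathbf Z$ not contained in $\mathbf K$. Hence $\mathbf M(xyx)$ is stable.

Now let $xyx$ fail to be an isoterm for $\mathbf V$. Then it also fails to be one for $\alpha(\mathbf V)$. We may assume that neither variety is completely regular or contained in $\mathbf K$ or $\delta(\mathbf K)$. So $\mathbf V$ satisfies an identity~\eqref{eq: xyx}. If $j=0$, then deleting $y$ gives $x^2\approx x^i$, whence $\mathbf V\subseteq\mathbf K$; the case $i=0$ is dual. Thus $i,j\ge1$ and $i+j\ge3$. Similarly, $\alpha(\mathbf V)$ satisfies
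\begin{equation}
\label{eq: pump}
xyx\approx x^kyx^l,\qquad\text{where }k,l\ge1\text{ and }k+l\ge3.
\end{equation}
Consider the chain
\[
xyx\approx x^iyx^j\approx x^{i+k-1}yx^{j+l-1}\approx x^kyx^l.
\]
The first and the last identities follow from~\eqref{eq: xyx}. The middle one follows from~\eqref{eq: pump} and is stable by Theorem~\ref{T: identities}(b). So all three hold in $\mathbf V$, and $\mathbf V$ satisfies~\eqref{eq: pump}.

Using~\eqref{eq: pump}, we can raise the number of occurrences of any multiple letter in a word without affecting the other letters. Therefore, every identity of $\alpha(\mathbf V)$ is equivalent modulo~\eqref{eq: pump} to an identity with property~(b), and so it holds in $\mathbf V$. Apply Lemma~\ref{L: criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C: large}]
By Theorem~\ref{T: varieties}(ii) applied to $\mathbf V\vee\mathbf{COM}$, it suffices to check that the listed monoids violate every $\kappa_n$. In a group, $\kappa_n$ implies commutativity. For the monoids
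\[
B_2^1=\langle a,b\mid aba=a,\ bab=b,\ a^2=b^2=0\rangle\quad\text{and}\quad\langle a,b\mid ab=1\rangle,
\]
substitute $a$ for $x$, $b$ for $y$ and $1$ for the other letters. This gives the false equalities $ab=0$ and $1=ba$, respectively.

Finally, let a monoid with a finite generating set $A$ satisfy $\kappa_n$. For a word $\mathbf w$ over $A$, let $S(\mathbf w)$ be the set of its subsequences of length at most $2n$. Call the displayed position in $\mathbf w=\mathbf p\,a\,\mathbf q$ \emph{special} if $S(\mathbf pa)\ne S(\mathbf p)$ or $S(a\mathbf q)\ne S(\mathbf q)$. The number of special positions is bounded in terms of $|A|$ and $n$.

Let $\mathbf w=\mathbf p\mathbf z\mathbf q$, where $\mathbf z$ has no special positions. Then $S(\mathbf p\mathbf z')=S(\mathbf p)$ and $S(\mathbf z'\mathbf q)=S(\mathbf q)$ for all words $\mathbf z'$ over $\alf(\mathbf z)$. In particular, $(ab)^n$ is a subsequence of both $\mathbf p$ and $\mathbf q$ for all $a,b\in\alf(\mathbf z)$. So $\kappa_n$ allows us to rearrange $\mathbf z$ arbitrarily, and this does not change the sets $S$ for prefixes and suffixes containing $\mathbf z$. We can therefore sort every maximal subword without special positions. Thus $\mathbf w$ is equal in the monoid to a word of the same length that is a product of boundedly many powers of generators. Hence the growth of the monoid is polynomially bounded.
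\end{proof}

\end{document}
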